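\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Z}{\mathbb Z}\newcommand{\Ex}{\mathbb E}
\newcommand{\sK}{\mathsf K}\newcommand{\sC}{\mathsf C}
\newcommand{\bd}{\mathbf d}\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathrm e}\newcommand{\dd}{\mathrm d}
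\newcommand{\cb}{\mathrm{cb}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tnorm}[1]{\lvert\mkern-2mu\lvert\mkern-2mu\lvert #1
  \rvert\mkern-2mu\rvert\mkern-2mu\rvert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\EP}{EP}
\allowdisplaybreaks

\begin{document}

\title[Stability of rapid mixing]{Stability of rapid mixing for detailed
balance dynamics on quantum lattice spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a finite-range quantum Markov dynamics on $\Z^d$ that is in
detailed balance with a commuting Hamiltonian and has local rates bounded
from below, such as a classical Glauber dynamics or a Davies dynamics. We
prove that if it is rapidly mixing, then so is every sufficiently weak
perturbation of it. In particular, the perturbed dynamics has a unique
stationary state. The perturbation may break detailed balance and may have
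long range. No monotonicity, high temperature or strong spatial mixing is
assumed.
\end{abstract}

\maketitle

\section{Introduction}

A Markov dynamics on an infinite lattice is in the uniqueness regime if it has
a single stationary state, and this usually comes with exponentially fast
relaxation of local observables. One would like this regime to be open: a weak
perturbation, acting everywhere and possibly breaking detailed balance, should
not create a second phase. Crawford, De Roeck and Sch\"utz \cite{CDS} proved
this for quantum dynamics that are products over the sites, and they raised two
problems. The first is whether the perturbed dynamics is \emph{rapidly mixing},
meaning that the prefactor of the exponential decay is polynomial, and not
exponential, in the size of the observable. The second is the conjecture that
the product dynamics can be replaced by any detailed balance dynamics in the
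uniqueness regime.

For classical spins, stability is known close to product dynamics
\cite{Liggett} and for attractive dynamics. In the attractive case Holley
\cite{Holley} treated attractive perturbations, and Crawford and De Roeck
\cite{CD} treated all perturbations of finite range. The proof in \cite{CD}
uses a monotone coupling and, as its authors point out, says nothing about
reversible dynamics that are not attractive. The theory of log-Sobolev
inequalities \cite{SZ} handles perturbations of the potential, and it requires
complete analyticity, which can fail inside the uniqueness regime \cite{MO}.

For quantum spins, rapid mixing makes local expectation values stable
\cite{CLMP}, but this does not give uniqueness for the perturbed dynamics.
Rapid mixing at high temperature or weak coupling has been derived from the
infinitesimal contraction of an oscillation or Wasserstein norm
\cite{MZ,RFA,SMBB,BLMT}. Recently, Monta\~n\`a-L\'opez et al.\ \cite{MRSCT}
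showed that rapid mixing is \emph{not} stable in general and gave several
sufficient conditions for stability, and Lin \cite{Lin} showed that its
stability is undecidable. Some structure therefore has to be assumed.

We show that detailed balance, with local rates bounded from below, is such a
structure. For classical Hamiltonians and commuting quantum Hamiltonians, in
every dimension, rapid mixing of the infinite system is stable, see Theorem
\ref{thm}. This proves the conjecture of \cite{CDS} for these systems, with the
uniqueness regime understood as the regime of rapid mixing. To our knowledge
the result is new even for classical Glauber dynamics. The theorem also covers
product dynamics and answers the first problem affirmatively. Boundary
conditions are treated in Corollary \ref{cor}.

\section{Definition of the Dynamics}

\subsubsection*{Quantum Spin System}
Each site of $\Z^d$, $d\ge1$, carries a copy of $\mathbb C^q$. We write
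$\cA_\Lambda$ for the observables in a finite set $\Lambda\Subset\Z^d$ and
$\cA$ for the quasi-local algebra. Distances are taken in the supremum norm,
$X^{+a}$ is the $a$-neighbourhood of a set $X$, $B_a(x)=\{x\}^{+a}$ and
$B_a=B_a(0)$. Maps act on observables, and $\Psi_*$ is the dual of $\Psi$ with
respect to the trace. A map is supported in $S$ if it is a map on $\cA_S$
tensored with the identity, and $\norm{\cdot}_\cb$ is its completely bounded
norm. A \emph{generator} is the generator of a quantum Markov semigroup.

Let $\tau_S$ be the normalized partial trace over $S$ and put
$\delta_x(A)=\norm{A-\tau_xA}$. By telescoping,
\begin{equation}\label{eq:tele}
 \norm{A-\tau_SA}\le\sum_{x\in S}\delta_x(A).
\end{equation}

\subsubsection*{Unperturbed Dynamics}
For each $y\in\Z^d$ let $\cG(y)$ be a generator supported in $B_r(y)$ with
$\norm{\cG(y)}_\cb\le J$. We put $\cG_W=\sum_{y\in W}\cG(y)$ and denote the
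infinite-volume semigroup by $\cS^0_t$. Translation invariance is not required.
We work under either of two assumptions. The first is that of \cite{CDS}.

\smallskip\noindent
\textbf{(P)} \emph{Product dynamics.} We have $r=0$, and zero is a simple
eigenvalue of each $\cG(y)$, with projection $Q_y$. There are $M,g>0$ with
$\norm{\e^{t\cG(y)}(1-Q_y)}_\cb\le M\e^{-gt}$ for all $y$ and $t\ge0$.

\smallskip\noindent
\textbf{(E)} \emph{Equilibrium dynamics.} We have $r\ge1$, and there are
mutually commuting self-adjoint $h(y)\in\cA_{B_r(y)}$ with $\norm{h(y)}\le J$.
Let $\sigma_\Lambda$ be the density matrix proportional to
$\exp(-\sum_{B_r(y)\subset\Lambda}h(y))$. The following three conditions hold.
\begin{itemize}
\item[(E1)] $\cG(y)=\cD(y)+\cZ(y)$ is a sum of two generators supported in
$B_r(y)$. For $\Lambda\supset B_{3r}(y)$, the first is self-adjoint for the
inner product $\Tr(\sigma_\Lambda A^*A')$, and the second satisfies
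$\cZ(y)_*\sigma_\Lambda=0$.
\item[(E2)] Every observable in the kernel of $\cD(y)$ acts trivially at $y$,
and the non-zero eigenvalues of $\cD(y)$ are at most $-\lambda$, with
$\lambda>0$ independent of $y$.
\item[(E3)] There are $M,g,p>0$ such that for all $X\Subset\Z^d$, $A\in\cA_X$
and $t\ge0$,
\[
 \inf_{c\in\mathbb C}\norm{\cS^0_t(A)-c\one}
 \le M(1+\diam X)^p\,\e^{-gt}\norm A .
\]
\end{itemize}

Condition (E1) with $\cZ=0$ is detailed balance. The optional term $\cZ$ need
not be small. For classical spins, (E2) says that the flip rates are bounded
from below. Condition (E3) is rapid mixing. It concerns the infinite system
only, and nothing is assumed about mixing in the presence of a boundary.

\subsubsection*{The Perturbation}
A perturbation is a family of maps $\cV(\Gamma)$, $\Gamma\Subset\Z^d$, each
supported in $\Gamma$. Put $\cG(\Gamma)=\cG(y)$ if $\Gamma=B_r(y)$ and
$\cG(\Gamma)=0$ otherwise. We require that each
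$\cL(\Gamma)=\cG(\Gamma)+\cV(\Gamma)$ is a generator, so rates may be lowered
as well as raised. The size of the perturbation is
\begin{equation}\label{eq:norm}
 \tnorm\cV=\sup_x\sum_{\Gamma\ni x}|\Gamma|\,\norm{\cV(\Gamma)}_\cb .
\end{equation}
The sets $\Gamma$ need not be connected, and their diameter is not penalized.
We say that $\cV$ has \emph{exponential tails} if, for some $l>0$, this
expression remains finite when the factor $\e^{\diam\Gamma/l}$ is inserted.

\subsubsection*{Boundary Conditions}
A boundary condition is a family of generators $\cW(\Gamma)$, each supported in
$\Gamma$, with $\sup_x\sum_{\Gamma\ni x}\norm{\cW(\Gamma)}_\cb<\infty$.

\section{Results}

\subsection{Open Boundary Conditions}

The perturbed dynamics in $\Lambda\Subset\Z^d$ is generated by
$\cL_\Lambda=\sum_{\Gamma\subset\Lambda}\cL(\Gamma)$.

\begin{theorem}\label{thm}
Assume {\rm(P)} or {\rm(E)}. There are $\epsilon,\gamma,C>0$, depending only on
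the unperturbed dynamics, such that the following holds whenever
$\tnorm\cV\le\epsilon$.
\begin{enumerate}
\item As $\Lambda\nearrow\Z^d$, the semigroups $\e^{t\cL_\Lambda}$ converge
strongly to a strongly continuous quantum Markov semigroup $\cS_t$ on $\cA$.
\item $\cS_t$ has a unique stationary state $\varrho$, and for all
$X\Subset\Z^d$, $A\in\cA_X$ and $t\ge0$,
\begin{equation}\label{eq:main}
 \norm{\cS_t(A)-\varrho(A)\one}\le C\,|X|\,\e^{-\gamma t}\norm A .
\end{equation}
\item Under {\rm(P)}, each $\e^{t\cL_\Lambda}$ also has a unique stationary
state and satisfies \eqref{eq:main} for $X\subset\Lambda$, with the same
constants.
\item If $\cV$ has exponential tails, there are $C',l'>0$ such that for all
$A\in\cA_X$ and $A'\in\cA_Y$,
\[
 |\varrho(AA')-\varrho(A)\varrho(A')|
 \le C'\min\{|X|,|Y|\}\,\e^{-d(X,Y)/l'}\norm A\norm{A'} .
\]
\end{enumerate}
\end{theorem}

At $\cV=0$ the bound \eqref{eq:main} implies (E3). So, given (E1) and (E2),
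rapid mixing is \emph{equivalent} to stable rapid mixing, and a polynomial
prefactor always improves to a linear one.

\begin{remark}
Under (P), the theorem replaces the prefactor $C^{|X|}$ of \cite{CDS} by
$C|X|$, and the weight $\e^{|\Gamma|/l}$ on connected sets by $|\Gamma|$ on all
sets. This case is within reach of the methods of \cite{MZ,SMBB,MRSCT}, and our
main contribution is case (E).

Our constants are not explicit and depend on $M$. Some such dependence is
unavoidable, although the rate in \cite[Theorem 3.1]{CDS} is stated without it.
Take one site with levels $0,\dots,N$ and jump operators
$|k-1\rangle\langle k|$, so that (P) holds with $g=1/2$ and some $M=M(N)$. Add
the jump operator $\sqrt\epsilon\,|N\rangle\langle1|$. The diagonal observable
with $f(0)=0$ and $f(k)=(1-\mu)^{1-k}$ has eigenvalue $-\mu$ if
$\epsilon(1-\mu)^{1-N}=1+\epsilon-\mu$. This equation has a root with
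$0<\mu\le\log(1+1/\epsilon)/(N-1)$.
\end{remark}

\begin{remark}
The uniform bound in (E2) cannot be dropped, even if one asks only for
uniqueness. Partition a chain of qubits into finite intervals $I$ of unbounded
length, and put $T_P(A)=(A+PAP)/2$ for a Pauli string $P$. For $y\in I$, let
$\cG(y)$ apply $T_{\mathsf Z_y}$ at rate $1$, $T_{\mathsf X_y}$ at rate
$1/|I|$, and, if $y+1\in I$, also $T_{\mathsf X_y\mathsf X_{y+1}}$ at rate $1$.
Then (E1) holds with $h=0$. The $T_P$ are commuting projections. They map an
observable in an interval $X$ to a constant once all maps of the first and
third kind that meet $X$ have acted, together with one map of the second kind
in each $I\subset X$. This fails with probability at most $(3|X|+1)\e^{-t}$, so
(E3) holds. Removing the maps $T_{\mathsf X_y}$ in one interval $I$ is a
perturbation of size $O(1/|I|)$. It makes $\prod_{y\in I}\mathsf Z_y$ a
conserved quantity.
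\end{remark}

\begin{remark}
Two extensions remain open. We do not treat non-commuting Hamiltonians. We also
do not know whether the prefactor in (E3) can be replaced by an arbitrary
function of $X$, as it can for attractive systems \cite{CD}. Unlike \cite{CD},
we need the unperturbed dynamics to preserve a Gibbs state.
\end{remark}

We comment on the origin of the tools. The step from a finite-size criterion to
the theorem is an oscillation argument in the tradition of \cite{Liggett,MZ}.
The work lies in verifying the criterion, because (E3) controls only local
marginals and says nothing about information stored in correlations with
distant sites. We measure this information by the conditional relative entropy
of \cite{CLP}. Entropy balances in boxes go back to \cite{HS}. They were used
along light cones for depolarized circuits in \cite{NRG}, and for particle
systems with a stationary product measure in \cite{MT}. A comparison of
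conditional entropy with a Dirichlet form on a larger region appears for chains
in \cite{CPS}. Our step-by-step erasure in Lemma \ref{lem:var} is in the spirit
of \cite{BPT,SH}, the sweeps in Lemma \ref{lem:ent} are those of the
detectability lemma \cite{AALV}, and the random radii in Lemma
\ref{lem:balance} are borrowed from \cite{MPX}.

\subsection{Other Boundary Conditions}

For $\Lambda\subset\Lambda'\Subset\Z^d$ put
$\cL_{\Lambda,\Lambda'}=\cL_{\Lambda'}
+\sum_{\Gamma\subset\Lambda'\setminus\Lambda}\cW(\Gamma)$. The choice
$\Lambda'=\Lambda$ gives open boundary conditions.

\begin{corollary}\label{cor}
In the setting of the theorem, let $A\in\cA_X$ with $X\subset\Lambda$, and let
$\varrho'$ be any stationary state of $\cL_{\Lambda,\Lambda'}$. Then both
\[
 \sup_{t\ge0}\norm{\e^{t\cL_{\Lambda,\Lambda'}}(A)-\cS_t(A)}
 \qquad\text{and}\qquad|\varrho'(A)-\varrho(A)|
\]
tend to zero as $\Lambda\nearrow\Z^d$, uniformly in $\Lambda'$ and $\varrho'$.
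If $\cV$ has exponential tails, both are at most
$C'|X|\,\e^{-d(X,\Lambda^c)/l'}\norm A$ for some $C',l'>0$.
\end{corollary}

\subsection{Examples}

\subsubsection*{Classical Glauber Dynamics}
Let the $h(y)$ be diagonal in a product basis. Let $c_y(\xi,\xi')$ be
finite-range reversible rates for changing the spin at $y$, bounded above and
below by positive constants. Choose $r$ so that these rates and the energy
change depend only on $B_r(y)$. Give $\cG(y)=\cD(y)$ the jump operators
$c_y(\xi,\xi')^{1/2}|\xi'\rangle\langle\xi|$ and $|\xi\rangle\langle\xi|$, where
$\xi,\xi'$ are configurations in $B_r(y)$ that differ exactly at $y$. Then (E1)
and (E2) hold, and diagonal observables follow the classical dynamics.

The generator commutes with the pinching $\Delta_x$ at each site $x$. On the
range of $1-\Delta_x$, the projections in $\cD(x)$ contribute the term $-1$. So
the off-diagonal part of $\cS^0_t(A)$ has norm at most $2|X|\e^{-t}\norm A$,
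and (E3) is equivalent to its classical version. A change of the rates,
including new moves of several spins, is represented in the same way. Hence
\emph{every rapidly mixing Glauber dynamics is stable under weak classical and
quantum perturbations}. This applies to all completely analytic interactions
\cite{SZ}, and to all weakly mixing translation invariant interactions in $d=2$
\cite{MOS}. Neither condition is needed.

\subsubsection*{Davies Dynamics}
Let $h$ be translation invariant, and couple each site to a thermal bath with
positive spectral density, through operators that generate $\cA_{\{y\}}$. The
Davies generator then satisfies (E1) and (E2). Condition (E3) follows from a
bound $C|\Lambda|^p\e^{-gt}$ on the distance to equilibrium in boxes or tori:
by Lemma \ref{lem:LR}, it suffices to use a volume of side $O(1+\diam X+t)$.
Such a bound is known at every positive temperature for commuting chains
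\cite{KACR}, for the toric code and the other two-dimensional abelian quantum
double models \cite{St1}, and for Haah's cubic code \cite{St2}.

\subsubsection*{Strongly Coupled Heat Baths}
Consider the chain of heat baths from \cite[Section 3.3]{CDS}, at first with
identical baths at temperature $T$. Here $h(y)=H_y/T$ and $\cD(y)$ is an
on-site Davies generator. The coupling is $\cZ(y)=i[V_{y,y+1},\,\cdot\,]$, with
$[V_{y,y+1},H_y+H_{y+1}]=0$. The on-site part satisfies a modified log-Sobolev
inequality uniformly in the volume \cite{GR}, and $\cZ$ does not change the
entropy production. So (E) holds for couplings of \emph{any} bounded strength.
The theorem gives a unique, rapidly mixing steady state for every temperature
profile that stays close enough to $T$.

\section{Proofs}

\subsection{Proof of the Theorem}

An \emph{extension} of $\cG$ from $B_R(x)$ is a generator
$\cM=\cG_{B_R(x)}+\cM'$ in a finite volume containing $B_{R+r}(x)$, where
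$\cM'$ is an arbitrary generator supported outside $B_{R-r}(x)$. Define
\[
 \psi(R,T)=\sup\delta_x\bigl(\e^{T\cM}A\bigr),
\]
with the supremum over all $x$, all extensions from $B_R(x)$, and all
observables with $\norm A\le1$, whatever their support. The finite-size
criterion is the following statement, proved in Section \ref{sec:prop}.

\begin{proposition}\label{prop}
Under {\rm(P)} or {\rm(E)} there is a sequence of pairs $(R,T)$ with
$R\to\infty$, $T/R\to0$ and $R^d\psi(R,T)\to0$.
\end{proposition}

We also need a standard propagation bound, compare \cite{NVZ}.

\begin{lemma}\label{lem:osc}
Let $\cM=\sum_\Gamma\cM(\Gamma)$ be a generator in a finite volume, where
$\cM(\Gamma)$ is supported in $\Gamma$ and annihilates $\one$. Put
$\sK^\cM_{xy}=2\sum_{\Gamma\ni x,y}\norm{\cM(\Gamma)}_\cb$ and
$A_t=\e^{t\cM}A$. Then
\[
 \delta_x(A_t)\le\delta_x(A)+\int_0^t\sum_y\sK^\cM_{xy}\,\delta_y(A_s)\,\dd s .
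\]
\end{lemma}

\begin{proof}
We have $\partial_t(1-\tau_x)A_t=\cM(1-\tau_x)A_t
+\sum_{\Gamma\ni x}[\cM(\Gamma),\tau_x]A_t$. Each commutator annihilates
$\tau_\Gamma A_t$. Now use Duhamel's formula, the contractivity of $\e^{t\cM}$,
and \eqref{eq:tele}.
\end{proof}

For a non-negative matrix $\sK$ indexed by $\Z^d$, let $|\sK|_\mu$ be the
supremum of the row and column sums of $\e^{\mu|x-y|}\sK_{xy}$. This norm is
submultiplicative, and it is log-convex in $\mu$ by H\"older's inequality. Put
$\sK=\sK^\cG+\sK^\cV$. Then $k:=|\sK^\cG|_1<\infty$ and
$|\sK^\cV|_0\le2\epsilon$. By the lemma, in every volume,
\begin{equation}\label{eq:apriori}
 \delta(\e^{t\cL_\Lambda}A)\le\e^{t\sK}\delta(A)
\end{equation}
componentwise. For local $A$ the right side is summable, which justifies the
limits taken below.

\smallskip\noindent
(1) Put $\beta_\Lambda(y)=\sum_{\Gamma\ni y,\,\Gamma\not\subset\Lambda}
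\norm{\cL(\Gamma)}_\cb$. For $\Lambda\subset\Lambda''$, Duhamel's formula and
\eqref{eq:tele} give
\begin{equation}\label{eq:duh}
 \norm{\e^{t\cL_\Lambda}A-\e^{t\cL_{\Lambda''}}A}
 \le\int_0^t\sum_y\beta_\Lambda(y)\,\delta_y(\e^{s\cL_{\Lambda''}}A)\,\dd s .
\end{equation}
The functions $\beta_\Lambda$ are uniformly bounded and tend to zero pointwise.
By \eqref{eq:apriori} and dominated convergence, $\e^{t\cL_\Lambda}A$ converges
for local $A$, uniformly on bounded time intervals. The claim follows by
density.

\smallskip\noindent
(2) Let $B=B_R(x)$ and $\Lambda\supset B_{R+r}(x)$. Deleting from $\cL_\Lambda$
all $\cV(\Gamma)$ with $\Gamma\cap B\neq\emptyset$ leaves an extension of $\cG$
from $B$. The deleted terms have total norm at most $\epsilon|B|$. Hence
\[
 \delta_x(\e^{T\cL_\Lambda}A)\le\psi'\norm A,\qquad
 \psi'=\psi(R,T)+2\epsilon T|B| .
\]
Apply this bound to $A-\tau_BA$, and apply \eqref{eq:apriori} to $\tau_BA$.
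Since $\delta_y(\tau_BA)$ vanishes for $y\in B$ and is at most $\delta_y(A)$
otherwise, we obtain in the limit $\Lambda\nearrow\Z^d$
\[
 \delta(\cS_TA)\le\sC\,\delta(A),\qquad
 \sC_{xy}=\begin{cases}\psi'&\text{if }|x-y|\le R,\\
 (\e^{T\sK})_{xy}&\text{if }|x-y|>R.\end{cases}
\]
The row sums of $\sC$ are finite, so this extends from local $A$ to all
$A\in\cA$. Moreover,
\[
 |\sC|_0\le|B|\psi'+\e^{kT-R}+2\epsilon T\e^{(k+2\epsilon)T}.
\]
By the proposition we can choose $(R,T)$, and then $\epsilon$, so that
$|\sC|_0\le1/2$. For $t=jT+s$ with $0\le s<T$, put $\sC(t)=\e^{s\sK}\sC^j$.
Then
\begin{equation}\label{eq:contr}
 \delta(\cS_tA)\le\sC(t)\,\delta(A),\qquad|\sC(t)|_0\le C\e^{-\gamma t}.
\end{equation}
By \eqref{eq:tele}, $\cS_tA$ lies within $2C|X|\e^{-\gamma t}\norm A$ of a
multiple of $\one$. A stationary state exists by compactness, and every such
state therefore satisfies \eqref{eq:main}. Hence it is unique.

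\smallskip\noindent
(3) Apply (2) to the perturbation that keeps only the terms with
$\Gamma\subset\Lambda$.

\smallskip\noindent
(4) With exponential tails, $|\sK|_{1/l}$ and $|\sC|_{1/l}$ are finite. By
log-convexity, $|\sC|_\mu\le3/4$ for some $0<\mu\le1/l$, so $|\sC(t)|_\mu$
decays exponentially in $t$. The expression
$\cL(\Gamma)(AA')-\cL(\Gamma)(A)A'-A\,\cL(\Gamma)(A')$ vanishes if $A$ or $A'$
is supported outside $\Gamma$. Its norm is thus at most
$3\norm{\cL(\Gamma)}_\cb\sum_{y,z\in\Gamma}\delta_y(A)\delta_z(A')$. Duhamel's
formula in finite volume, followed by the limit $\Lambda\nearrow\Z^d$, gives
\[
 \norm{\cS_t(AA')-\cS_t(A)\cS_t(A')}
 \le\frac32\int_0^\infty\delta(A)^{\mathsf T}\,\sC(s)^{\mathsf T}\,\sK\,
 \sC(s)\,\delta(A')\,\dd s .
\]
The integrated matrix has finite norm $|\cdot|_\mu$. Let $t\to\infty$. \qed

\subsection{Proof of the Corollary}

The estimate \eqref{eq:duh} holds for $\cL_{\Lambda,\Lambda'}$ in place of
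$\cL_\Lambda$, with $\beta_\Lambda$ replaced by
$\beta'_\Lambda(y)=\beta_\Lambda(y)+C_\cW\,\chi[y\notin\Lambda]$. Here $\chi$ is
the indicator function and $C_\cW$ is the strength of the boundary condition.
Let $\Lambda''\nearrow\Z^d$ and use \eqref{eq:contr}. The first quantity in the
corollary is then at most
\[
 2\norm A\sum_{x\in X}\sum_y\beta'_\Lambda(y)\int_0^\infty\sC(s)_{yx}\,\dd s .
\]
This tends to zero by dominated convergence. With exponential tails we have
$\beta'_\Lambda(y)\le C\e^{-d(y,\Lambda^c)/l}$, and the integrated matrix has
finite norm $|\cdot|_\mu$, which gives the exponential bound. For the second
quantity, apply $\varrho'$ and let $t\to\infty$. \qed

\subsection{Proof of the Proposition}\label{sec:prop}

Under (P), the term $\cG(x)$ commutes with the rest of $\cM$, and
$(1-\tau_x)Q_x=0$. So $\psi(R,T)\le2M\e^{-gT}$, and we take $T=\sqrt R$.

From now on assume (E). Lemmata \ref{lem:var}--\ref{lem:ent} use (E3) to bound
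the conditional entropy of a cube by the entropy production in a larger cube.
Lemmata \ref{lem:flux} and \ref{lem:balance} show that conditional entropy
cannot flow in quickly from outside. Together they force it to decay.

\subsubsection*{Preliminaries}
Let $n$ be large, and put
\[
 w=\lceil\log^2n\rceil,\qquad\ell=\lceil\log^3n\rceil .
\]
The symbol $\eta$ denotes any quantity that is $O(n^{-j})$ for every $j$, for
example $n^C\e^{-cw}$. The quantities $C$, $c$, $\eta$ and $n^{o(1)}$ may change
from line to line. They are uniform in the volume, the position in the lattice,
and the states and observables involved.

We work in a finite volume $\Lambda$ whose boundary is far from all regions in
which we act. This can be arranged by adding idle sites. Put
$\sigma=\sigma_\Lambda$, and let $H_S$ be the sum of the $h(y)$ for which
$B_r(y)$ meets $S$. By commutativity, for every map $\Psi$ supported in $S$,
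\begin{equation}\label{eq:fact}
 \sigma=\e^{-H_S}c_S,\qquad\Psi_*\sigma=\Psi_*(\e^{-H_S})\,c_S .
\end{equation}
Here $c_S>0$ is supported outside $S$. It commutes with $\e^{-H_S}$ and
$\Psi_*(\e^{-H_S})$, which belong to $\cA_{S^{+2r}}$, and $\norm{H_S}\le C|S|$.

\begin{lemma}\label{lem:LR}
Let $W_1,W_2$ be finite, and let $Z$ be the set of $z\in W_1\cup W_2$ with
$\cG(z)A\ne0$. Then
\[
 \norm{\e^{t\cG_{W_1}}A-\e^{t\cG_{W_2}}A}
 \le C\e^{Ct}\norm A\sum_{y\in W_1\triangle W_2}\ \sum_{z\in Z}\e^{-|y-z|}.
\]
The same holds for the dual maps and the trace norm.
\end{lemma}

\begin{proof}
Put $A_t=\e^{t\cG_{W_2}}A$ and $u_y(t)=\norm{\cG(y)A_t}$ for
$y\in W_1\cup W_2$. We have
$\partial_t\cG(y)A_t=\cG_{W_2}\cG(y)A_t+\sum_z[\cG(y),\cG(z)]A_t$, with the sum
over $z\in W_2\cap B_{2r}(y)$. Hence
$u_y(t)\le u_y(0)+J\int_0^t\sum_z(u_y+u_z)\,\dd s$, and so
$u_y(t)\le J\e^{Ct}\norm A\sum_{z\in Z}\e^{-|y-z|}$. By Duhamel's formula, the
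left side of the claim is at most
$\int_0^t\sum_{y\in W_1\triangle W_2}u_y\,\dd s$. The dual case is identical.
\end{proof}

Write $\Phi_W=\e^{w\cG_W}$. For $A$ supported in $Y$ and $\diam W\le4n$, the
lemma and (E3) give the following two facts.
\begin{itemize}
\item[(a)] $\norm{\Phi_WA-\Phi_{W\cap Y^{+\ell/4}}A}\le\eta\norm A$, and the
second observable is supported in $Y^{+\ell/3}$.
\item[(b)] If $Y^{+\ell}\subset W$, then
$\norm{\Phi_WA-\Tr(\sigma A)\one}\le\eta\norm A$.
\end{itemize}
For (b), compare $\Phi_WA$ with $\cS^0_wA$, and identify the constant from the
invariance of $\sigma$.

We equip $\cA_\Lambda$ with the inner product
$\langle A,A'\rangle=\Tr(A^*\sigma^{1/2}A'\sigma^{1/2})$. Its norm, and the
induced norm of maps, are written $\norm\cdot_\sigma$, and $\dagger$ is the
adjoint. By Alicki's theorem \cite[Theorem 3.1]{CM}, $\cD(y)$ has no
Hamiltonian part, and its jump operators can be chosen with
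$\sigma K_j\sigma^{-1}=\e^{\omega_j}K_j$, the family being closed under
$K_j\mapsto\e^{-\omega_j/2}K_j^*$. Thus $\cD(y)^\dagger=\cD(y)$, and with
$\xi=\sigma^{1/4}A\sigma^{1/4}$,
\begin{equation}\label{eq:dir}
 \cE_y(A):=-\langle A,\cD(y)A\rangle
 =\frac12\sum_j\norm{K_j\xi-\e^{-\omega_j/2}\xi K_j}_2^2 .
\end{equation}

Let $E_V=\lim_{t\to\infty}\exp(t\sum_{y\in V}\cD(y))$. This is the orthogonal
projection onto $\cN_V=\bigcap_{y\in V}\ker\cD(y)$. It is unital, completely
positive and supported in $V^{+r}$. By (E2),
\[
 \cA_{\Lambda\setminus V^{+r}}\subset\cN_V\subset\cA_{\Lambda\setminus V}.
\]
If $d(V,V')>2r$, then $E_V$ and $E_{V'}$ commute, and their product is
$E_{V\cup V'}$.

Call a completely positive map $\Psi$ \emph{admissible} if $\Psi(\one)\le\one$
and $\Psi_*\sigma\le\sigma$. The maps $\Phi_W$ and $E_V$ are admissible. So are
products of admissible maps, and so is
$\Psi^\dagger=\sigma^{-1/2}\Psi_*(\sigma^{1/2}\cdot\sigma^{1/2})\sigma^{-1/2}$.
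For any map $\Theta$, the number $\norm\Theta_\sigma^2$ is an eigenvalue of
$\Theta^\dagger\Theta$, hence at most $\norm{\Theta^\dagger}\norm\Theta$. For
admissible $\Psi,\Psi'$ this gives
\begin{equation}\label{eq:adm}
 \norm\Psi_\sigma\le1,\qquad\norm{\Psi-\Psi'}_\sigma^2\le2\norm{\Psi-\Psi'} .
\end{equation}

\subsubsection*{Variance Inequalities}
Tile $\Z^d$ by the \emph{cells} $\ell j+\{0,\dots,\ell-1\}^d$, $j\in\Z^d$, and
colour them by $j\bmod4$. There are $m=4^d$ colours. A \emph{block} is the
$\ell$-neighbourhood of a cell. Blocks have diameter less than $3\ell$, and
blocks of the same colour are more than $\ell$ apart. Let $U_i(V)$ be the union
of the blocks of colour $i$ whose cells meet $V^{+5\ell}$. Then
$U_i(V)\subset V^{+7\ell}$.

\begin{lemma}\label{lem:var}
For every set $V$ with $\diam V\le3n$ and every $A$,
\[
 \norm{(1-E_V)A}_\sigma\le4\sum_{i=1}^m\norm{(1-E_{U_i(V)})A}_\sigma
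 +\eta\norm A_\sigma .
\]
\end{lemma}

\begin{proof}
Put $V_j=V^{+j\ell}$, and let $C_i$ be the union of the cells of colour at most
$i$. For $0\le i\le m$ define
\[
 \cR_i=\Phi_{V_5\cap C_i}\Phi_{V_3\cap C_i},\qquad
 \cR_{m+i}=\Phi_{V_5}\,\tau_{V_1\cap C_i}\,\Phi_{V_3}.
\]
The two definitions of $\cR_m$ agree, and $\cR_0=1$. Put
$U_i=U_{m+i}=U_i(V)$. The maps $\cR_{i-1}$ and $\cR_i$ differ only in cells at
distance more than $\ell$ from the complement of $U_i$. So (a), applied to both
factors $\Phi$, gives the first of the bounds
\begin{equation}\label{eq:hyb}
 \norm{(\cR_i-\cR_{i-1})E_{U_i}}\le\eta,\qquad\norm{(1-E_V)\cR_{2m}}\le\eta .
\end{equation}
The second also follows from (a), since $\tau_{V_1}$ produces observables
supported outside $V_1$.

We claim that each $\cR_i$ is within $\eta$ of an admissible map
$\tilde\cR_i$ in the norm $\norm\cdot$. For $i\le m$ take $\tilde\cR_i=\cR_i$.
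Otherwise $\cR_i=\cR=\Phi_{V_5}\tau_S\Phi_{V_3}$ with $S\subset V_1$. Put
$\sigma'=\cR_*\sigma=(\Phi_{V_3})_*\tau_S\sigma$.

We first show that $\norm{\sigma'-\sigma}_1\le\eta$. The state $\tau_S\sigma$ is
annihilated by $\cG(z)_*$ for $z\notin S^{+r}$. By Lemma \ref{lem:LR}, $\sigma'$
is therefore within $\eta$ of $\sigma''=(\Phi_{V_{3/2}})_*\tau_S\sigma$ in trace
norm. By \eqref{eq:fact}, $\sigma''-\sigma$ is the product of a self-adjoint
element of $\cA_{V_2}$ and a positive operator commuting with it. Let
$O\in\cA_{V_2}$ be the sign of that element. Then, by (b),
\[
 \norm{\sigma''-\sigma}_1=\Tr(\sigma''-\sigma)O
 \le|\Tr\sigma(\tau_S\Phi_{V_3}O-O)|+\eta\le\eta .
\]

Following \cite{DR}, put $\Delta=(\sigma'-\sigma)_+$ and
$K=\sigma^{1/2}(\sigma+\Delta)^{-1/2}$. Then $K^*K\le\one$ and
$K\sigma'K^*\le\sigma$, so $\tilde\cR(A)=\cR(K^*AK)$ is admissible. In $K$ the
common factor of $\sigma$ and $\sigma'$ from \eqref{eq:fact} cancels, so
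$K\in\cA_{V_4}$. The operator $P=2-K-K^*$ dominates $(1-K)^*(1-K)$. Since the
square root is operator monotone,
\[
 \Tr\sigma'P\le\Tr(\sigma+\Delta)P
 =2\Tr(\sigma+\Delta)-2\Tr\sigma^{1/2}(\sigma+\Delta)^{1/2}
 \le2\Tr\Delta\le\eta .
\]
As $\tau_S\Phi_{V_3}P\in\cA_{V_4}$, fact (b) gives
$\norm{\cR(P)}\le\Tr\sigma'P+\eta\le\eta$. Write
$K^*AK-A=K^*A(K-1)+(K-1)^*A$ and use the Cauchy--Schwarz inequality for $\cR$.
This gives $\norm{\tilde\cR-\cR}\le2\norm{\cR(P)}^{1/2}\le\eta$ and proves the
claim.

Hence \eqref{eq:hyb} holds for the $\tilde\cR_i$. Both expressions in it are
now differences of admissible maps. By \eqref{eq:adm}, the bounds hold in
$\norm\cdot_\sigma$ as well. Therefore
\begin{align*}
 \norm{(1-E_V)A}_\sigma
 &\le\sum_{i=1}^{2m}\norm{(\tilde\cR_i-\tilde\cR_{i-1})A}_\sigma
  +\eta\norm A_\sigma\\
 &\le2\sum_{i=1}^{2m}\norm{(1-E_{U_i})A}_\sigma+\eta\norm A_\sigma .\qedhere
\end{align*}
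\end{proof}

\begin{lemma}\label{lem:small}
If $\diam V\le\log^6n$, then
\[
 \norm{(1-E_V)A}_\sigma^2\le n^{o(1)}\sum_{y\in V^{+\ell}}\cE_y(A)
 +\eta\norm A_\sigma^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:fact}, $\e^{-C|S|}\tau_S$ is admissible. By (E2),
$1-\tau_y=(1-\tau_y)(1-E_y)$ and
$\lambda\norm{(1-E_y)A}_\sigma^2\le\cE_y(A)$. Since $\tau_{S^{+r}}A\in\cN_S$,
telescoping $1-\tau_{S^{+r}}$ gives the crude bound
\[
 \norm{(1-E_S)A}_\sigma\le\e^{C|S|}\sum_{y\in S^{+r}}\cE_y(A)^{1/2}.
\]
Now use Lemma \ref{lem:var} with $n'=\lceil\log^6n\rceil$ in place of $n$. The
cells then have side $\ell'=O((\log\log n)^3)$, so that
$\e^{C|b|}=n^{o(1)}$ for each block $b$. Apply that lemma to the observable
$(1-E_{V^{+7\ell'}})A$, and apply the crude bound to each block. For large $n$,
\[
 \norm{(1-E_V)A}_\sigma
 \le n^{o(1)}\Bigl(\sum_{y\in V^{+8\ell'}}\cE_y(A)\Bigr)^{1/2}
 +\frac12\norm{(1-E_{V^{+7\ell'}})A}_\sigma .
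\]
Iterate this $w$ times. All sets stay inside $V^{+\ell}$, since
$8\ell'w\le\ell$.
\end{proof}

\subsubsection*{An Entropy Inequality}
For positive operators put
$D(\alpha\|\beta)=\Tr(\alpha\log\alpha-\alpha\log\beta-\alpha+\beta)\ge0$, and
define
\[
 F_S(\alpha)=D(\alpha\|\sigma)-D(\Tr_S\alpha\|\Tr_S\sigma).
\]
By \eqref{eq:fact}, $\log\Tr_S\sigma-\log\sigma$ equals
$\hat H_S=H_S+\log\Tr_S\e^{-H_S}\in\cA_{S^{+2r}}$. So $F_S(\alpha)$ is
$\Tr\alpha\hat H_S$ minus the conditional entropy of $S$ given its complement.
Strong subadditivity and data processing give the following properties. The
functional $F_S$ is homogeneous, subadditive and increasing in $S$. It
satisfies $0\le F_S(\alpha)\le C|S|\Tr\alpha$. It does not increase under
channels supported outside $S^{+2r}$.

Call $\beta$ \emph{neutral} for $S$ if $\beta=\sum_aO_a\sigma O_a^*$ with all
$O_a$ supported outside $S^{+2r}$. By \eqref{eq:fact}, a faithful neutral
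$\beta$ also satisfies $\log\Tr_S\beta-\log\beta=\hat H_S$, so it can replace
$\sigma$ in the definition of $F_S$. Thus $F_S(\alpha)\le D(\alpha\|\beta)$,
and this extends to all neutral $\beta$ by adding a small multiple of $\sigma$.
In particular $F_S(\beta)=0$, and
\begin{equation}\label{eq:neutral}
 F_S(\alpha)\le a\Tr\alpha+\Tr\beta\qquad\text{if }\alpha\le\e^a\beta .
\end{equation}

We use two published results. The first is the inequality of Araki and
Yamagami \cite{AY}:
\begin{equation}\label{eq:AY}
 \norm{(\xi\xi^*)^{1/2}-(\zeta\zeta^*)^{1/2}}_2\le\sqrt2\,\norm{\xi-\zeta}_2 .
\end{equation}
The second is the universal recovery theorem \cite{JRSWW}. For a faithful state
$\varsigma$ and a set $N$, there is a channel $\mathcal P$, depending only on
these, such that every state $\omega$ satisfies
$\norm{\sqrt\omega\sqrt{\mathcal P\Tr_N\omega}}_1\ge\e^{-\Delta/2}$, where
$\Delta=D(\omega\|\varsigma)-D(\Tr_N\omega\|\Tr_N\varsigma)$. By polar
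decomposition and \eqref{eq:AY}, this implies
\begin{equation}\label{eq:rec}
 \norm{\sqrt\omega-\sqrt{\mathcal P\Tr_N\omega}}_2^2\le2\Delta .
\end{equation}

We also need the following comparison. For each constant $C_0$,
\begin{equation}\label{eq:hell}
 D(\alpha\|\beta)\le Cw\norm{\sqrt\alpha-\sqrt\beta}_2^2+\eta\Tr\alpha
 \qquad\text{if }\alpha\le\e^{C_0w}\beta .
\end{equation}
To prove it, restrict to the support of $\beta$. Let $\alpha_i,e_i$ and
$\beta_j,f_j$ be the eigenvalues and eigenvectors. As in \cite{NS}, put
$Q_{ij}=\beta_j|(e_i,f_j)|^2$ and $z_{ij}=\alpha_i/\beta_j$. Then
\[
 D(\alpha\|\beta)=\sum Q\,(z\log z-z+1),\qquad
 \norm{\sqrt\alpha-\sqrt\beta}_2^2=\sum Q\,(\sqrt z-1)^2 ,
\]
and $\sum Q\,z(z+1)=\Tr(\alpha^2\beta^{-1}+\alpha)\le2\e^{C_0w}\Tr\alpha$. Now
use $z\log z-z+1\le C(1+\log_+z)(\sqrt z-1)^2$, together with
$\log_+z\le(C_0+1)w+\e^{-(C_0+1)w}z$ and $(\sqrt z-1)^2\le z+1$.

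For a faithful state $\rho$, the local entropy production is
\[
 \EP_y(\rho)=-\Tr\bigl[(\cG(y)_*\rho)(\log\rho-\log\sigma)\bigr].
\]
The contribution of $\cZ(y)$ is non-negative by data processing. In an
eigenbasis of $\rho$, the contribution of $\cD(y)$ is
$\frac12\sum_{j,a,b}|(K_j)_{ab}|^2(u-v)\log(u/v)$, where $u=\rho_b$ and
$v=\e^{-\omega_j}\rho_a$. Since $(u-v)\log(u/v)\ge4(\sqrt u-\sqrt v)^2$,
comparison with \eqref{eq:dir} gives the Stroock--Varopoulos inequality
\begin{equation}\label{eq:SV}
 \EP_y(\rho)\ge4\,\cE_y(A)\qquad\text{if }\sqrt\rho=\sigma^{1/4}A\sigma^{1/4}.
\end{equation}

\begin{lemma}\label{lem:ent}
Every faithful state $\rho$ satisfies
\[
 F_{B_n}(\rho)\le n^{o(1)}\sum_{y\in B_{2n}}\EP_y(\rho)+\eta .
\]
\end{lemma}

\begin{proof}
Define $A$ by $\sqrt\rho=\sigma^{1/4}A\sigma^{1/4}$, so that $\norm A_\sigma=1$.
We decompose $A$ into terms that act, inside $B_n$, only near a few defects.

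\emph{Step 1: measuring defects.} Put $L=4\ell(mw+2)$. In the Hilbert space
$(\cA_\Lambda,\langle\cdot,\cdot\rangle)$, perform the projective measurements
$\{E_b,1-E_b\}$ for all blocks $b$ that meet $B_{n+4L}$. The blocks of one
colour form a \emph{layer} of commuting measurements, and the $m$ layers form a
\emph{sweep}. Perform $w$ sweeps. An outcome $1-E_b$ is a \emph{defect}. Let
$\bd$ be the record of all outcomes, $|\bd|$ its number of defects, and
$\bar\bd$ the union of the blocks at which they occur. Let $M_\bd$ be the
corresponding ordered product of projections. Then
$\sum_\bd M_\bd^\dagger M_\bd=1$, and therefore
\begin{equation}\label{eq:bessel}
 \Bigl\lVert\sum_\bd M_\bd^\dagger A'_\bd\Bigr\rVert_\sigma^2
 \le\sum_\bd\norm{A'_\bd}_\sigma^2
\end{equation}
for every family $(A'_\bd)$. Any product $\Pi$ of projections from one layer
satisfies
\begin{equation}\label{eq:cone}
 \Pi\,\cN_{V^{+4\ell}}\subset\cN_V .
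\end{equation}
Indeed, the factors with $b\subset V^{+4\ell}$ act on $\cN_{V^{+4\ell}}$ as $0$
or $1$, and the others commute with $E_V$.

The \emph{cone} of a block $b$ consists, in the layer $j\in\{1,\dots,mw\}$, of
the measurements whose blocks meet $b^{+4\ell(mw-j+2)}$. All these blocks lie
in $b^{+L}$. A measurement outside the cone commutes with $E_b$ and with all
later measurements in the cone. So the measurements in the cone can be
performed first. On $\cN_{b^{+L}}$ they never produce a defect, and they
include all measurements of $b$. Hence
\begin{equation}\label{eq:count}
 \bar N:=\sum_\bd|\bd|\,\norm{M_\bd A}_\sigma^2
 \le w\sum_b\norm{(1-E_{b^{+L}})A}_\sigma^2
 \le n^{o(1)}\sum_{y\in B_{2n}}\EP_y(\rho)+\eta ,
\end{equation}
where the last step uses Lemma \ref{lem:small} and \eqref{eq:SV}.

\emph{Step 2: regions without defects.} We claim that, if
$b^{+L}\subset B_{n+4L}$,
\begin{equation}\label{eq:clean}
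 \sum_{\bd:\ \bar\bd\cap b^{+L}=\emptyset}\norm{(1-E_b)M_\bd A}_\sigma^2\le\eta .
\end{equation}
Perform the measurements in the cone first, and sum over the outcomes outside
it. This bounds the left side by
$\norm{(1-E_b)\Theta_w\cdots\Theta_1}_\sigma^2$, where $\Theta_s$ is the product
of the projections $E_{b'}$ in sweep $s$ of the cone. Put
$V_s=b^{+4\ell m(w-s)}$. By \eqref{eq:cone},
\[
 (1-E_{V_s})\Theta_s=(1-E_{V_s})\Theta_s(1-E_{V_{s-1}}).
\]
So it suffices to show that $\norm{(1-E_{V_s})\Theta_s}_\sigma\le\theta$ for
some $\theta<1$ depending only on $d$.

Let $A_0$ be a unit vector, and let $A_i$ be its image under the first $i$
layers of $\Theta_s$. Layer $i$ contains all blocks of $U_i(V_s)$, and
$\sum_i\norm{A_i-A_{i-1}}_\sigma^2=1-\norm{A_m}_\sigma^2$. Thus
\[
 \norm{(1-E_{U_i(V_s)})A_m}_\sigma\le\norm{A_m-A_i}_\sigma
 \le\sqrt m\,(1-\norm{A_m}_\sigma^2)^{1/2}.
\]
The number $u=\norm{(1-E_{V_s})A_m}_\sigma$ is at most $\norm{A_m}_\sigma$. By
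Lemma \ref{lem:var}, $u\le4m^{3/2}(1-u^2)^{1/2}+\eta$. This forces
$u\le\theta<1$ and proves \eqref{eq:clean}.

Now put $V_\bd=B_{n+2L}\setminus\bar\bd^{+2L}$. Every block $b$ of
$U_i(V_\bd)$ satisfies $b^{+L}\subset B_{n+4L}\setminus\bar\bd$. Lemma
\ref{lem:var}, applied to each $V_\bd$, and \eqref{eq:clean} give
$\sum_\bd\norm{(1-E_{V_\bd})M_\bd A}_\sigma^2\le\eta$. By \eqref{eq:bessel},
\[
 \Bigl\lVert A-\sum_\bd A_\bd\Bigr\rVert_\sigma\le\eta,\qquad
 A_\bd:=M_\bd^\dagger E_{V_\bd}M_\bd A .
\]
By \eqref{eq:cone}, $A_\bd$ acts trivially on $B_{n+L}\setminus\bar\bd^{+3L}$.

\emph{Step 3: the entropy of a term.} Put
$\xi_\bd=\sigma^{1/4}A_\bd\sigma^{1/4}=O\sigma^{1/2}$, where
$O=\sigma^{1/4}A_\bd\sigma^{-1/4}$. Conjugation by $\sigma^{1/4}$ enlarges
supports by at most $2r$. So, inside $B_{n+2r}$, the operator $O$ acts only on
a set $Z$ with $|Z|\le CL^d|\bd|$. Expand $O=\sum_au_aO_a$ in an orthogonal
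basis of $q^{2|Z|}$ unitaries $u_a\in\cA_Z$. The $O_a$ are supported outside
$B_{n+2r}$. By \eqref{eq:fact}, $\sigma$ and $c_Z$ bound each other up to a
factor $\e^{C|Z|}$, and
\[
 Oc_ZO^*\le q^{2|Z|}\sum_aO_ac_ZO_a^*,\qquad
 \Tr Oc_ZO^*=\Tr\sum_aO_ac_ZO_a^* .
\]
Hence $\xi_\bd\xi_\bd^*\le\e^{CL^d|\bd|}\beta_\bd$ for some $\beta_\bd$ that is
neutral for $B_n$ and has
$\Tr\beta_\bd\le\norm{\xi_\bd}_2^2\le\norm{M_\bd A}_\sigma^2$.

Write $F[\xi]=F_{B_n}(\xi\xi^*)$. Let $\xi^{(0)}$ be the term without defects.
Then $Z$ is empty, so $F[\xi^{(0)}]=0$. For $1\le i\le I=O(\log n)$, let
$\xi^{(i)}$ and $p_i$ be the sums of $\xi_\bd$ and of $\norm{M_\bd A}_\sigma^2$
over the records with $2^{i-1}\le|\bd|<2^i$. There are at most $n^{C2^i}$ such
records. By the Cauchy--Schwarz inequality,
$\xi^{(i)}\xi^{(i)*}\le\e^{CL^d2^i}\sum\beta_\bd$, summed over these records.
By \eqref{eq:bessel}, $\norm{\xi^{(i)}}_2^2\le p_i$. So \eqref{eq:neutral} gives
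\begin{equation}\label{eq:groups}
 \sum_{i\ge1}F[\xi^{(i)}]\le CL^d\sum_{i\ge1}2^ip_i\le CL^d\bar N .
\end{equation}

\emph{Step 4: adding the terms.} We use a substitute for Rothaus' lemma
\cite{Rothaus}:
\begin{equation}\label{eq:roth}
 F[\xi+\zeta]\le2F[\xi]+2F[\zeta]+Cw\norm\zeta_2^2
 +\eta\,(\norm\xi_2^2+\norm\zeta_2^2).
\end{equation}
To prove it, put $\alpha_\pm=(\xi\pm\zeta)(\xi\pm\zeta)^*$, whose average is
$\mu=\xi\xi^*+\zeta\zeta^*$. From the definition of $F_S$, with $S=B_n$,
\[
 F_S(\alpha_+)+F_S(\alpha_-)=2F_S(\mu)
 +\sum_\pm\bigl[D(\alpha_\pm\|\mu)-D(\Tr_S\alpha_\pm\|\Tr_S\mu)\bigr].
\]
We have $\alpha_\pm\le2\mu$. Applying \eqref{eq:AY} to the rows
$(\xi\pm\zeta,0)$ and $(\xi,\zeta)$ gives
$\norm{\sqrt{\alpha_\pm}-\sqrt\mu}_2\le2\norm\zeta_2$. Now \eqref{eq:roth}
follows from \eqref{eq:hell} and subadditivity.

Add the $\xi^{(i)}$ with $i\ge1$ along a balanced binary tree. Its depth is
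$\lceil\log_2I\rceil$, so the factors $2$ in \eqref{eq:roth} multiply to at most
$2I$. By \eqref{eq:bessel}, every partial sum has squared norm at most
$\min\{\bar N,1\}$. With \eqref{eq:groups}, the sum $\zeta$ of these terms thus
satisfies $F[\zeta]\le n^{o(1)}\bar N+\eta$. Apply \eqref{eq:roth} to
$\xi^{(0)}+\zeta$, and once more to add the remainder from Step 2, whose norm
is at most $\eta$. We obtain $F_{B_n}(\rho)\le n^{o(1)}\bar N+\eta$, and
\eqref{eq:count} finishes the proof.
\end{proof}

\subsubsection*{Propagation of Entropy}
Put $j_0=6d+2$, $R=8^{j_0+1}n$ and $T=j_0\sqrt n$. All our estimates are uniform
in the position, so we may take $x=0$. Let $\cM=\cG_{B_R}+\cM'$ be an extension,
and let $\rho_t=\e^{t\cM_*}\rho$ for a faithful state $\rho$. Then $\rho_t$ is
faithful. To keep logarithms bounded, we pass to
\[
 \alpha_t=\cT\rho_t,\qquad
 \cT=\prod_{z\in B_{R-r}}\bigl(1-\e^{-w}+\e^{-w}\tau_z\bigr).
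\]
We have $\norm{\cT-1}_\cb\le\eta$, and $\cT$ commutes with $\cM'_*$. Hence
$\norm{\alpha_t-\rho_t}_1\le\eta$ and
$\norm{\partial_t\alpha_t-\cM_*\alpha_t}_1\le\eta$. For $S\subset B_{R-r}$ and
$\alpha=\alpha_t$,
\begin{equation}\label{eq:reg}
 \e^{-w|S|}\tau_S\alpha\le\alpha\le q^{2|S|}\tau_S\alpha ,
\end{equation}
where the upper bound holds for every state. The gradient of $F_S$ at $\alpha$
is $G_S=\log\alpha-\log\Tr_S\alpha+\hat H_S$. Since the logarithm is operator
monotone, $\norm{G_S}\le Cw|S|$. For $S\subset B_{R/2}$, the generator $\cM'$
does not increase $F_S$, and so
\begin{equation}\label{eq:deriv}
 \partial_tF_S(\alpha_t)\le\sum_{y\in B_R}\phi_y(S)+\eta,\qquad
 \phi_y(S)=\Tr\bigl[(\cG(y)_*\alpha_t)G_S\bigr].
\end{equation}

Put $N_y=B_{3r}(y)$. If $N_y\subset S$, then
$\phi_y(S)=-\EP_y(\alpha_t)\le0$. If $N_y\cap S=\emptyset$, then $\cG(y)$ is
supported outside $S^{+2r}$ and $\phi_y(S)\le0$. In the remaining case we say
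that $S$ \emph{splits} $N_y$.

\begin{lemma}\label{lem:flux}
If $S\subset B_{R/2}$ splits $N=N_y$, then at $\alpha=\alpha_t$,
\[
 \phi_y(S)\le Cw^2\bigl(F_{S\cup N}(\alpha)-F_{S\setminus N}(\alpha)\bigr)+\eta .
\]
\end{lemma}

\begin{proof}
Let $\Delta$ be the difference in brackets. Put
$\alpha(s)=\e^{s\cG(y)_*}\alpha$ and
$f(s)=\Tr[\alpha(s)(G_{S\cup N}-G_S)]$. Then
$\phi_y(S)=\phi_y(S\cup N)-f'(0)\le|f'(0)|$. Since $\Tr_{S\cup N}\alpha(s)$ does
not depend on $s$,
\begin{equation}\label{eq:f}
 f(s)=F_{S\cup N}(\alpha(s))-F_S(\alpha(s))-D(\Tr_S\alpha(s)\|\Tr_S\alpha).
\end{equation}

Put $\omega_s=\Tr_{S\setminus N}\alpha(s)$ and
$\varsigma=\Tr_{S\setminus N}\sigma$. The flow of $\cG(y)_*$ fixes $\varsigma$
and $\Tr_N\omega_s$. By data processing, for $s\ge0$,
\[
 F_{S\cup N}(\alpha(s))-F_{S\setminus N}(\alpha(s))
 =D(\omega_s\|\varsigma)-D(\Tr_N\omega_s\|\Tr_N\varsigma)\le\Delta .
\]
So the difference of the first two terms in \eqref{eq:f} lies in $[0,\Delta]$.
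Moreover, \eqref{eq:rec} shows that $\sqrt{\omega_s}$ and $\sqrt{\omega_0}$ are
close to the same operator, so that
$\norm{\sqrt{\omega_s}-\sqrt{\omega_0}}_2^2\le8\Delta$. By \eqref{eq:reg},
\[
 \omega_s\le q^{2|N|}\tau_N\omega_s=q^{2|N|}\tau_N\omega_0\le\e^{Cw}\omega_0 .
\]
The relative entropy in \eqref{eq:f} is at most $D(\omega_s\|\omega_0)$, which
is at most $Cw\Delta+\eta$ by \eqref{eq:hell}. Thus $|f(s)|\le Cw\Delta+\eta$
for all $s\ge0$.

Finally, $|f^{(j)}(0)|\le CJ^jwn^d$. On $[0,1/J]$, the function $f$ is therefore
within $\eta$ of its Taylor polynomial $P$ of degree $j=\lceil\log n\rceil$.
Markov's inequality for polynomials states that
$|P'(0)|\le2Jj^2\sup_{[0,1/J]}|P|$, and this gives the claim.
\end{proof}

For a fixed cube $S$, the sum of these boundary terms is too large. We
compensate for it by averaging over a random set that shrinks in time.

\begin{lemma}\label{lem:balance}
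For $n\le a\le R/4$ and $0\le s\le t\le s+\sqrt n$,
\[
 F_{B_a}(\alpha_t)+\int_s^t\sum_{y\in B_a}\EP_y(\alpha_u)\,\dd u
 \le F_{B_{2a}}(\alpha_s)+\eta .
\]
\end{lemma}

\begin{proof}
For $u\in[s,t]$ put $\theta=3a/2-n^{1/4}(u-s)$, so that
$\theta\in[5a/4,3a/2]$. Take a Poisson process on the cubes $Q=B_j(z)$, with
$z\in\Z^d$ and $j\ge0$, of intensity
\[
 \nu(Q)=\exp\bigl((\theta-|z|-2j)/w\bigr).
\]
The total intensity is finite. Let $S$ be the union of the cubes that are
present. With probability $1-\eta$,
\begin{equation}\label{eq:good}
 B_{a+3r}\subset S\subset B_{2a-6r}.
\end{equation}
Indeed, $\nu(\{z\})\ge\e^{n/(5w)}$ for $z\in B_{a+3r}$, and the cubes with
$|z|+j>2a-6r$ have total intensity $\eta$.

Put $\hat F(S)=F_{S\cap B_{2a}}(\alpha_u)$. This function is increasing in $S$
and at most $Cn^d$. Put $I(Q)=\Ex[\hat F(S\cup Q)-\hat F(S)]\ge0$. The
derivative of $\Ex\hat F$ with respect to $\nu(Q)$ is $I(Q)$. On the event
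\eqref{eq:good} we use \eqref{eq:deriv} and Lemma \ref{lem:flux}. Off this event
we use that $|\phi_y|$ and $\EP_y$ are at most $Cwn^d$. We obtain
\begin{equation}\label{eq:ode}
 \partial_u\Ex\hat F+\sum_{y\in B_a}\EP_y(\alpha_u)
 \le-\frac{n^{1/4}}w\sum_Q\nu(Q)I(Q)+Cw^2\sum_{y\in B_{2a}}\Xi_y+\eta ,
\end{equation}
where
\[
 \Xi_y=\Ex\Bigl[\chi[S\text{ splits }N_y]\,
 \bigl(\hat F(S\cup N_y)-\hat F(S\setminus N_y)\bigr)\Bigr].
\]
We claim that
\begin{equation}\label{eq:claim}
 \sum_{y\in B_{2a}}\Xi_y\le Cw^{2d}\sum_Q\nu(Q)I(Q)+\eta .
\end{equation}
Then the right side of \eqref{eq:ode} is at most $\eta$ for large $n$. The lemma
follows by integrating over $u$ and using \eqref{eq:good} at $u=t$.

To prove the claim, let $\mathfrak S_y$ be the family of cubes that split
$N_y$. For a cube $Q$, let $Q^+=Q^{+6r}$. Then $Q^+\supset N_y$ whenever
$Q\in\mathfrak S_y$, and $\nu(Q)\le2\nu(Q^+)$.

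Suppose first that $\nu(\mathfrak S_y)>1$. For each centre, at most $6r$
consecutive radii give a cube in $\mathfrak S_y$, and all larger radii give a
cube containing $N_y$. So the cubes containing $N_y$ have total intensity at
least $cw\,\nu(\mathfrak S_y)$. The probability that $S$ splits $N_y$ is then at
most $\e^{-cw}$, and $\Xi_y\le\eta$.

Suppose now that $\nu(\mathfrak S_y)\le1$. Let $S^0$ be the union of the present
cubes that are not in $\mathfrak S_y$. If $S$ splits $N_y$, then
$S^0\subset S\setminus N_y$ and some $Q\in\mathfrak S_y$ is present. Thus
\[
 \Xi_y\le\Ex[\hat F(S)-\hat F(S^0)]
 +\sum_{Q\in\mathfrak S_y}\Ex\bigl[\chi[Q\text{ is present}]\,
 (\hat F(S\cup Q^+)-\hat F(S))\bigr].
\]
Each term of the sum is at most $\nu(Q)I(Q^+)$. For the first expectation,
multiply the intensities in $\mathfrak S_y$ by $v\in[0,1]$, differentiate in
$v$, and integrate. The modified process has density at most
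$\e^{\nu(\mathfrak S_y)}\le\e$ with respect to the original one. So the first
expectation is at most $\e\sum_{Q\in\mathfrak S_y}\nu(Q)I(Q)$. Since
$I(Q)\le I(Q^+)$,
\[
 \Xi_y\le8\sum_{Q\in\mathfrak S_y}\nu(Q^+)I(Q^+).
\]
The one-point cube $\{y\}$ belongs to $\mathfrak S_y$, so $\nu(\{y\})\le1$. A
cube $Q=B_j(z)\in\mathfrak S_y$ has $|z|\ge|y|-j-3r$, and hence
$\nu(Q)\le\e^{(3r-j)/w}$. The cubes with $j>w^2$ therefore contribute at most
$\eta$. Each cube with $j\le w^2$ splits at most $Cw^{2d}$ of the sets $N_y$.
Summing over $y$ proves \eqref{eq:claim}.
\end{proof}

\subsubsection*{Conclusion}
Let $a=8^jn$ with $0\le j<j_0$, and let $u\in[s,s+\sqrt n]$. By Lemma
\ref{lem:balance}, followed by Lemma \ref{lem:ent} with $2a$ in place of $n$,
\[
 F_{B_a}(\alpha_{s+\sqrt n})\le F_{B_{2a}}(\alpha_u)+\eta
 \le n^{o(1)}\sum_{y\in B_{4a}}\EP_y(\alpha_u)+\eta .
\]
Average over $u$, and apply Lemma \ref{lem:balance} with $4a$ in place of $a$:
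\[
 F_{B_a}(\alpha_{s+\sqrt n})\le n^{-1/2+o(1)}F_{B_{8a}}(\alpha_s)+\eta .
\]
Iterating $j_0$ times, and using $F_{B_R}\le Cn^d$, gives
$F_{B_n}(\alpha_T)\le n^{-2d-1+o(1)}$. For states we have
$\norm{\omega-\omega'}_1\le2\norm{\sqrt\omega-\sqrt{\omega'}}_2$. By
\eqref{eq:rec} there is thus a channel $\mathcal P$, independent of $\rho$, with
\begin{equation}\label{eq:final}
 \norm{\rho_T-\mathcal P\Tr_{B_n}\rho_T}_1\le n^{-d-1/2+o(1)}.
\end{equation}

Apply this to $\rho$ and to $\rho'=\tau_0\rho$. If $A$ is supported outside
$B_n$, then $j=\lfloor n/2r\rfloor$ iterations of Lemma \ref{lem:osc} involve
only terms of $\cG$. They give
$\delta_0(\e^{T\cM}A)\le2\norm A(kT)^j/j!\le\eta\norm A$. Hence
$\norm{\Tr_{B_n}(\rho_T-\rho'_T)}_1\le\eta$, and \eqref{eq:final} gives
\[
 \norm{\rho_T-\rho'_T}_1\le n^{-d-1/2+o(1)}.
\]
For every observable $A$ we have
$\Tr[\rho\,(1-\tau_0)\e^{T\cM}A]=\Tr[(\rho_T-\rho'_T)A]$, and faithful states
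are dense. Therefore $\psi(R,T)\le n^{-d-1/2+o(1)}$. Since $R$ is a fixed
multiple of $n$ and $T=O(\sqrt n)$, the proposition follows. \qed

\end{document}
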